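\documentclass[10pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{parskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\cN}{\mathcal N}
\newcommand{\jp}[1]{\langle #1\rangle}

\begin{document}

\title[Hartree-type nonlinear Dirac equation]{A short proof of scattering for the Hartree-type nonlinear Dirac system at critical regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 {\it Mathematics Subject Classification.} 35Q55, 35Q40.}
\thanks{{\it Key words and phrases.} Dirac equation, scattering, Yukawa potential, null structure, angular regularity, local energy decay, $p$-variation.}

\begin{abstract}
Cho, Hong and Lee showed that the massive Dirac equation on $\R^{1+3}$ with a Hartree nonlinearity of Yukawa type is globally well-posed, and that its solutions scatter, for small $L^2_x$-data with any positive amount of angular regularity. We give a short, self-contained proof of this theorem. A bilinear estimate for free waves bounds the $2$-variation of the Duhamel term, local energy decay bounds its $1$-variation, and H\"older's inequality between the two closes the iteration. The proof needs no modulation decomposition, no angular sectors and no improved Strichartz estimates.
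\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the Cauchy problem
\begin{align}\label{main-eq}
\left\{\begin{aligned}
-i(\gamma^0\partial_t+\gamma^j\partial_j)\psi+m\psi&=(V_b*(\psi^\dagger\gamma^0\psi))\psi,\\
\psi(0)&=\psi_0,
\end{aligned}\right.
\end{align}
for a spinor $\psi:\R^{1+3}\to\mathbb C^4$, with mass $m>0$ and Yukawa potential
$$
V_b(x)=\frac{e^{-b|x|}}{4\pi|x|},\qquad b>0 .
$$
Here $\gamma^0,\dots,\gamma^3$ are the Dirac matrices, and $j$ is summed over $1,2,3$. All we need about them is that $\alpha^j=\gamma^0\gamma^j$ and $\beta=\gamma^0$ are Hermitian, anticommute pairwise, and square to the identity. Passing to $m^{-3/2}\psi(t/m,x/m)$ changes $(m,b)$ into $(1,b/m)$ and preserves the norms of the data used below, so we take $m=1$. For $m=b=0$ such dilations are symmetries, and in this sense $L^2_x$ is the critical space.

With $\jp\xi=(1+|\xi|^2)^{1/2}$, the Dirac projections and the free propagator are
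$$
\Pi_\pm(\xi)=\frac12\Big(I\pm\frac{\alpha^j\xi_j+\beta}{\jp\xi}\Big),\qquad
S(t)=e^{-it\jp\nabla}\Pi_++e^{it\jp\nabla}\Pi_- .
$$
By a solution of \eqref{main-eq} we mean a function $\psi\in C(\R;L^2_x)$ such that
\begin{align}\label{duhamel}
S(-t)\psi(t)=\psi_0+i\int_0^tS(-s)\big[(V_b*(\psi^\dagger\beta\psi))\beta\psi\big](s)\,ds .
\end{align}
The integral converges in $H^{-2}$; see \eqref{crude}.

\subsection*{Scattering for Yukawa potential}
Small data scattering for \eqref{main-eq} in $H^s$, $s>0$, is due to Tesfahun \cite{tes} and Yang \cite{yang}; the semi-relativistic Hartree equation had been treated by Herr and Tesfahun \cite{herrtes}. Cho, Hong and Lee \cite{chl} reached $s=0$ by assuming angular regularity, as Wang \cite{wang} and Candy and Herr \cite{candyherr} had done for the Dirac--Klein--Gordon system. Their data belong to the space $L^{2,\sigma}_x$ with norm
$$
\|f\|_{L^{2,\sigma}_x}=\|(1-\Delta_{\Sp})^{\sigma/2}f\|_{L^2_x}.
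$$
Later work of Hong \cite{hong1,hong2} and of Cho, Hong and Ozawa \cite{cho} concerns the massless equation and other nonlinearities. We reprove the main theorem of \cite{chl}, in the following form.

\begin{thm}\label{gwp}
Let $b>0$ and $\sigma>0$. There is $\delta>0$ such that, whenever $\|\psi_0\|_{L^{2,\sigma}_x}\le\delta$, the problem \eqref{main-eq} has a solution $\psi\in C(\R;L^{2,\sigma}_x)$. It is the only solution for which $S(-t)\psi(t)$ lies in the space $X^\sigma$ of Section \ref{sec-thm}, and the map $\psi_0\mapsto\psi$ is Lipschitz from $L^{2,\sigma}_x$ to $L^\infty_tL^{2,\sigma}_x$. Moreover, there are $\varphi_\pm\in L^{2,\sigma}_x$ such that
$$
\|\psi(t)-S(t)\varphi_\pm\|_{L^{2,\sigma}_x}\to0\qquad\text{as }t\to\pm\infty .
$$
\end{thm}

As in \cite{chl}, uniqueness refers to the iteration space, although our space differs from theirs. We do not discuss the second result of \cite{chl}, on non-scattering for $b=0$.

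The proof in \cite{chl} localises the spinors in frequency, modulation, cubes and angular sectors, and goes through the resulting interactions. It relies on resonance bounds, refined Strichartz estimates, angular concentration estimates and duality for $V^2$. The proof below uses none of these results. Apart from textbook facts on the Fourier transform and spherical harmonics, everything it needs is proved here.

\subsection*{Strategy of proof of Theorem \ref{gwp}}
We look for $S(-t)\psi(t)$ among paths of finite $p$-variation in $L^2_x$, with $p$ slightly less than $2$. Such paths are sums of step functions, so estimates for free waves suffice. Let $\cN_\mu$ be the part of the Duhamel term in which the potential has frequency $\mu$, and suppose that two of the three inputs have angular frequency at most $N$. There are two estimates.
\begin{enumerate}[(1)]
\item Local energy decay shows that the $1$-variation of $\cN_\mu$ is $O(N^2)$.
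\item A bilinear $L^2$ estimate shows that the $2$-variation of $\cN_\mu$ is $O(1)$. If the Fourier transform of one of the two regular inputs is spread evenly over a set of radii of measure $\ell$, the $2$-variation is also $O(N\min\{\ell/\mu,\mu/\ell\}^{1/2})$.
\end{enumerate}
Every input is an $\ell^2$-sum of pieces of the kind described in (2), one for each dyadic $\ell$. H\"older's inequality then bounds the $p$-variation, losing a small power of $N$ and keeping enough decay to sum over $\mu$. The loss is paid for by $\sigma>0$.

The individual tools have well-known sources. The null structure goes back to D'Ancona, Foschi and Selberg \cite{dfs}. Cauchy--Schwarz on ellipsoids and hyperboloids is the method of Foschi and Klainerman \cite{fk}, and dyadic versions of \eqref{bi-1} are in \cite{tes,yang}. Local energy decay is Kato smoothing \cite{ky}, and the Sobolev inequality on spheres was used for the cubic Dirac equation in \cite{mnno}. Lemma \ref{atoms} is the atomic decomposition of Keel and Tao \cite[Lemma 5.1]{kt}, applied to the radial Fourier variable. Lemma \ref{steps} is the embedding $V^p\subset U^2$ of \cite{kochtataru,hhk}. Iteration in the range of Young's integral appears in \cite{cg}, and reducing an angular loss by interpolation appears in \cite{candyherr,hong2}. What we believe to be new is the estimate \eqref{bi-2} and the way these tools are combined.

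\subsection*{Organisation}
Section \ref{sec-pre} collects the elementary tools. Section \ref{sec-thm} deduces Theorem \ref{gwp} from a trilinear estimate, Section \ref{sec-tri} deduces that estimate from a bilinear one, and Section \ref{sec-bi} proves the bilinear estimate.

\subsection*{Notation}
Implicit constants depend only on $b$ and $\sigma$. We write $\|\cdot\|_2$ for the norm of $L^2_x=L^2(\R^3)$, and the Fourier transform is normalised to be unitary. The letters $\mu$ and $N$ range over $\{1,2,4,\dots\}$, and $\ell$ ranges over $2^{\mathbb Z}$. We put
$$
\kappa(s)=\min\{s,s^{-1}\}^{1/2},\qquad \varrho_\mu(x)=\mu^{1/2}\jp{\mu x}^{-1},
$$
and we fix the exponents
$$
\theta=\min\Big\{\frac13,\frac\sigma8\Big\},\qquad p=\frac2{1+\theta}\in(1,2).
$$

\section{Preliminary setup}\label{sec-pre}

\subsection{Multipliers}
Let $P_\mu$ be the Fourier multiplier whose symbol is the indicator function of $\{\mu\le\jp\xi<2\mu\}$. It maps both $L^1_x$ and $L^2_x$ into $L^2_x\cap L^\infty_x$. Convolution with $V_b$ has symbol $(b^2+|\xi|^2)^{-1}$, so $V_b\in L^2_x$ and
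\begin{align}\label{yukawa}
\|V_b*P_\mu f\|_2\lesssim\mu^{-2}\|P_\mu f\|_2 .
\end{align}

\subsection{Analysis on the sphere}
We say that $f$ has \emph{degree at most $n$} if, for almost every $r$, each component of $\omega\mapsto f(r\omega)$ is a sum of spherical harmonics of degree at most $n$. Equivalently, it is the restriction to $\Sp$ of a polynomial of degree at most $n$. Degrees add under multiplication and are preserved by the Fourier transform on $L^1_x$ and $L^2_x$ \cite[Chapter IV]{sw}. Hence radial multipliers preserve the degree, while $\Pi_\pm$ and $S(t)$ raise it by at most one. If $f$ has degree at most $n$, with $n\ge1$, the addition theorem for spherical harmonics gives
\begin{align}\label{sphere}
\|f(r\,\cdot)\|_{L^\infty(\Sp)}\le n\|f(r\,\cdot)\|_{L^2(\Sp)} .
\end{align}

Let $H_N$ be the orthogonal projection of $L^2_x$ onto the harmonics of degree $n$ with $N/2\le n<N$, or $n=0$ if $N=1$. Then
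$$
\|f\|_{L^{2,\sigma}_x}^2\approx\sum_NN^{2\sigma}\|H_Nf\|_2^2 .
$$
Since $H_{N'}S(t)H_N=0$ unless $N/2\le N'\le2N$, the group $S(t)$ is uniformly bounded and strongly continuous on $L^{2,\sigma}_x$.

We call $g\in L^2_x$ an \emph{$\ell$-atom} if there is a set $E\subset(0,\infty)$ with
\begin{align}\label{atom}
|E|\le\ell,\qquad|\widehat g(\zeta)|\le\ell^{-1/2}|\zeta|^{-1}\mathbf 1_E(|\zeta|).
\end{align}

\begin{lem}\label{atoms}
Let $f\in L^2_x$ have degree at most $N$. Then $f=\sum_\ell f^\ell$ in $L^2_x$, and there are $a_\ell\ge0$ with $\sum_\ell a_\ell^2\le4\|f\|_2^2$, such that $f^\ell$ has degree at most $N$, satisfies $\|f^\ell\|_2\le a_\ell$, and is $Na_\ell$ times an $\ell$-atom.
\end{lem}

\begin{proof}
Let $G(r)=r\|\widehat f(r\,\cdot)\|_{L^2(\Sp)}$ and let $G^*$ be its decreasing rearrangement, so that $\|G^*\|_{L^2(0,\infty)}=\|f\|_2$. The sets
$$
E_\ell=\{r:G^*(\ell)<G(r)\le G^*(\ell/2)\}
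$$
partition $\{G>0\}$ up to a null set, and $|E_\ell|\le\ell$. Take $f^\ell=\mathbf 1_{E_\ell}(|\nabla|)f$ and $a_\ell=\ell^{1/2}G^*(\ell/2)$. Then $\|f^\ell\|_2\le a_\ell$ and $a_\ell^2\le4\int_{\ell/4}^{\ell/2}(G^*)^2$. The last claim is \eqref{sphere} applied to $\widehat f$.
\end{proof}

\subsection{Adapted function spaces}
For $w:\R\to L^2_x$ and $1\le q<\infty$, the $q$-variation of $w$ is
$$
|w|_q=\sup_{t_0<\dots<t_K}\Big(\sum_{k=1}^K\|w(t_k)-w(t_{k-1})\|_2^q\Big)^{1/q}.
$$
Since $\frac1p=\theta+\frac{1-\theta}2$, H\"older's inequality gives
\begin{align}\label{holder}
|w|_p\le|w|_1^{\theta}\,|w|_2^{1-\theta}.
\end{align}
Let $V^p$ be the Banach space of \emph{continuous} paths for which $\|w\|_{V^p}=\sup_t\|w(t)\|_2+|w|_p$ is finite. Every $w\in V^p$ has limits $w(\pm\infty)$ in $L^2_x$.

A \emph{step function} is a path $w=\sum_k\mathbf 1_{I_k}(t)f_k$, given together with a finite partition of $\R$ into intervals $I_k$. For such a path we set
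$$
[w]=\Big(\sum_k\|f_k\|_2^2\Big)^{1/2}.
$$
A path has degree at most $N$ if all its values do. We identify $f\in L^2_x$ with the constant path, and we write $Sw$ for the function $t\mapsto S(t)w(t)$.

\begin{lem}\label{steps}
Every $w\in V^p$ is a uniformly convergent sum $\sum_{n\ge0}w^{(n)}$ of step functions with $\sum_n[w^{(n)}]\lesssim\|w\|_{V^p}$. If $w$ has degree at most $N$, so does each $w^{(n)}$.
\end{lem}

\begin{proof}
Assume $\|w\|_{V^p}=1$ and fix $n$. Put $t_0=-\infty$, and let $t_{k+1}$ be the first time after $t_k$ at which $\|w(t)-w(t_k)\|_2=2^{-n}$. There are at most $2^{np}$ such times. Let $s_n$ equal $w(t_k)$ from $t_k$ until the next of these times, so that $\|w(t)-s_n(t)\|_2\le2^{-n}$ for all $t$. Take $w^{(0)}=s_0$ and $w^{(n)}=s_n-s_{n-1}$. Then $w^{(n)}$ has $O(2^{np})$ steps, each of norm $O(2^{-n})$. Thus $[w^{(n)}]\lesssim2^{-n(1-p/2)}$, which is summable because $p<2$.
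\end{proof}

\subsection{Auxiliary estimates}
For $F\in H^1(\R^3)$ and $r>0$ we have the trace inequality
\begin{align}\label{trace}
r^2\|F(r\,\cdot)\|_{L^2(\Sp)}^2\le\min\big\{2\|F\|_2\|\nabla F\|_2,\ r\|\nabla F\|_2^2\big\}.
\end{align}
To see this for smooth, compactly supported $F$, integrate over $\omega\in\Sp$ the two bounds
$$
r^2|F(r\omega)|^2\le2\int_r^\infty|F||\nabla F|(s\omega)\,s^2ds,\qquad
|F(r\omega)|^2\le\frac1r\int_r^\infty|\nabla F(s\omega)|^2s^2ds .
$$

\begin{lem}\label{local}
\begin{enumerate}[\rm(i)]
\item Every step function $w$ satisfies $\|\varrho_\mu Sw\|_{L^2_{t,x}}\lesssim[w]$.
\item Let $W,f\in L^2_x$, with $W=P_\mu W$ scalar. If one of $W$ and $f$ has degree $O(N)$, then $\|Wf\|_2\lesssim N\mu\|W\|_2\|\varrho_\mu f\|_2$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Summing over the steps, it suffices to show $\|\varrho_\mu e^{\mp it\jp\nabla}f\|_{L^2_{t,x}}\lesssim\|f\|_2$. We prove the dual estimate. For a test function $G(t,x)$, let $G_\tau=\int e^{\pm it\tau}G(t)\,dt$ and $F_\tau=\widehat{\varrho_\mu G_\tau}$. Then $\|F_\tau\|_2\le\mu^{1/2}\|G_\tau\|_2$ and $\|\nabla F_\tau\|_2\le\mu^{-1/2}\|G_\tau\|_2$. By \eqref{trace} and $\mu\ge1$,
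\begin{align*}
\Big\|\int e^{\pm it\jp\nabla}(\varrho_\mu G(t))\,dt\Big\|_2^2
&=\int_0^\infty r^2\|F_{\jp r}(r\,\cdot)\|_{L^2(\Sp)}^2\,dr\\
&\lesssim\int_0^\infty\|G_{\jp r}\|_2^2\,\frac{r\,dr}{\jp r}\lesssim\|G\|_{L^2_{t,x}}^2 .
\end{align*}
(ii) Bernstein's inequality and \eqref{trace} give, for $|x|=r$,
$$
\|W(r\,\cdot)\|_{L^2(\Sp)}\lesssim\min\{\mu^{3/2},\mu^{1/2}r^{-1}\}\|W\|_2\approx\mu\varrho_\mu(x)\|W\|_2 .
$$
By \eqref{sphere}, $\|(Wf)(r\,\cdot)\|_{L^2(\Sp)}\lesssim N\|W(r\,\cdot)\|_{L^2(\Sp)}\|f(r\,\cdot)\|_{L^2(\Sp)}$. Now square and integrate against $r^2dr$.
\end{proof}

\section{Proof of Theorem \ref{gwp}}\label{sec-thm}

Let $X^\sigma$ be the Banach space of paths $w\in V^p$ with finite norm
$$
\|w\|_{X^\sigma}=\Big(\sum_NN^{2\sigma}\|H_Nw\|_{V^p}^2\Big)^{1/2}.
$$
For $w\in X^\sigma$ the series $\sum_NH_Nw(t)$ converges in $L^{2,\sigma}_x$ uniformly in $t$. Thus $w$ is continuous in $L^{2,\sigma}_x$, has limits in that space at $\pm\infty$, and satisfies $\|w(t)\|_{L^{2,\sigma}_x}\lesssim\|w\|_{X^\sigma}$. For constant paths the two norms are equivalent.

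For bounded, piecewise continuous paths $w_1,w_2,w_3$ in $L^2_x$ we write $u_j=Sw_j$ and
$$
\cN(w_1,w_2,w_3)(t)=\int_0^tS(-s)\big[(V_b*(u_1^\dagger\beta u_2))\beta u_3\big](s)\,ds .
$$
For any kernel $K\in L^2_x$, Young's inequality gives
\begin{align}\label{crude}
\|(K*(f_1^\dagger\beta f_2))\beta f_3\|_{L^1_x}\le\|K\|_2\|f_1\|_2\|f_2\|_2\|f_3\|_2 .
\end{align}
Since $L^1_x\subset H^{-2}$, the value $\cN(t)$ is well defined in $H^{-2}$. It depends continuously on the kernel in $L^2_x$ and on the paths in $L^\infty_tL^2_x$. This justifies the termwise expansions of $\cN$ made below.

\begin{prop}\label{main-est}
There is a constant $C_0$ such that
$$
\|\cN(w_1,w_2,w_3)\|_{X^\sigma}\le C_0\|w_1\|_{X^\sigma}\|w_2\|_{X^\sigma}\|w_3\|_{X^\sigma}.
$$
\end{prop}

Granting this, we prove the theorem. For $w(t)=S(-t)\psi(t)$, equation \eqref{duhamel} reads
$$
w=\psi_0+i\cN(w,w,w).
$$
Define $R$ by $C_0R^2=\frac1{25}$, and choose $\delta$ so that $\|\psi_0\|_{X^\sigma}\le R/2$. The right-hand side then maps the closed ball of radius $R$ in $X^\sigma$ into itself, with Lipschitz constant at most $\frac3{25}$. Its fixed point $w$ depends on $\psi_0$ in a Lipschitz way. The solution $\psi=Sw$ scatters, with $\varphi_\pm=w(\pm\infty)$.

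It remains to prove uniqueness outside the ball. For a compact interval $I$, let $v_I$ be the continuous path that equals $v$ on $I$ and is constant on either side of $I$. If $v\in V^p$, then $|v_I|_p\to0$ as $I$ shrinks to a point $T$. Indeed, otherwise the continuity of $v$ would produce infinitely many disjoint intervals near $T$ on which its $p$-variation exceeds a fixed positive number.

Let $w'\in X^\sigma$ be another solution, and suppose that $w'(T)=w(T)$. By dominated convergence, $\|w'_I\|_{X^\sigma}\to\|w(T)\|_{X^\sigma}\le R$ as $I$ shrinks to $T$. So $\|w'_I\|_{X^\sigma}\le2R$ for some interval $I$ centred at $T$. On $I$ we have $w-w'=i(Z-Z(T))$, where $Z=\cN(w_I,w_I,w_I)-\cN(w'_I,w'_I,w'_I)$. Therefore
$$
\|w_I-w'_I\|_{X^\sigma}\le2\|Z\|_{X^\sigma}\le\tfrac{24}{25}\|w_I-w'_I\|_{X^\sigma},
$$
and $w=w'$ on $I$. The closed set $\{t:w(t)=w'(t)\}$ is thus open and contains $0$, so it is $\R$. \qed

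\section{Proof of Proposition \ref{main-est}}\label{sec-tri}

For paths $w,w'$ define
$$
B_\mu(w,w')=\mu^{-1}\big\|P_\mu\big[(Sw)^\dagger\beta\,Sw'\big]\big\|_{L^2_{t,x}} .
$$
Complex conjugation shows that $B_\mu(w,w')=B_\mu(w',w)$. The following estimates for free waves are proved in Section \ref{sec-bi}.

\begin{prop}\label{bi-est}
For all $f,g\in L^2_x$,
\begin{align}\label{bi-1}
B_\mu(f,g)\lesssim\|f\|_2\|g\|_2 .
\end{align}
If $g$ is an $\ell$-atom, then also
\begin{align}\label{bi-2}
B_\mu(f,g)\lesssim\kappa(\ell/\mu)\|f\|_2 .
\end{align}
\end{prop}

Let $\cN_\mu$ be defined like $\cN$, with $P_\mu V_b$ in place of $V_b$, so that $\cN=\sum_\mu\cN_\mu$. The kernel $P_\mu V_b$ is bounded, so $\cN_\mu(w_1,w_2,w_3)$ is a Lipschitz path in $L^2_x$. It vanishes at $t=0$.

\subsection{Two bounds at a fixed frequency}

\begin{lem}\label{two}
Let $w_1,w_2,w_3$ be step functions, two of which have degree at most $N$. Then
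\begin{align}
|\cN_\mu(w_1,w_2,w_3)|_1&\lesssim N^2[w_1][w_2][w_3],\label{var-1}\\
|\cN_\mu(w_1,w_2,w_3)|_2&\lesssim\sup_{[w_4]\le1}B_\mu(w_1,w_2)B_\mu(w_4,w_3),\label{var-2}
\end{align}
where the supremum is over step functions $w_4$.
\end{lem}

\begin{proof}
Put $W=V_b*P_\mu(u_1^\dagger\beta u_2)$. At least one of $w_1,w_2$ has degree at most $N$. The two cases are alike, so let it be $w_1$. At a fixed time, Lemma \ref{local}(ii) gives for every $h=P_\mu h\in L^2_x$
$$
\Big|\int\overline h\,u_1^\dagger\beta u_2\,dx\Big|\le\|hu_1\|_2\|u_2\|_2\lesssim N\mu\|h\|_2\|\varrho_\mu u_1\|_2[w_2].
$$
By duality and \eqref{yukawa}, $\|W\|_2\lesssim N\mu^{-1}\|\varrho_\mu u_1\|_2[w_2]$. Either $u_3$ has degree at most $N+1$, or $W$ has degree at most $2N+2$. So Lemma \ref{local}(ii) applies again and yields
$$
\|W\beta u_3\|_2\lesssim N^2\|\varrho_\mu u_1\|_2\|\varrho_\mu u_3\|_2[w_2].
$$
Since $|\cN_\mu|_1\le\|W\beta u_3\|_{L^1_tL^2_x}$, Cauchy--Schwarz in time and Lemma \ref{local}(i) give \eqref{var-1}.

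For \eqref{var-2}, take $t_0<\dots<t_K$ and $f_k$ with $\sum_k\|f_k\|_2^2\le1$. Let $w_4=\sum_k\mathbf 1_{[t_{k-1},t_k)}f_k$ and $u_4=Sw_4$. Then
$$
\sum_k\big\langle\cN_\mu(t_k)-\cN_\mu(t_{k-1}),f_k\big\rangle_{L^2_x}=\iint W\,P_\mu(u_4^\dagger\beta u_3)\,dx\,dt .
$$
By Cauchy--Schwarz and \eqref{yukawa}, this is $O\big(B_\mu(w_1,w_2)B_\mu(w_4,w_3)\big)$. Taking the supremum over the $f_k$ and the $t_k$ finishes the proof.
\end{proof}

\subsection{Summation over the frequency of the potential}

\begin{lem}\label{key}
Let $w_1,w_2,w_3\in V^p$, two of which have degree at most $N$. Then
$$
\|\cN(w_1,w_2,w_3)\|_{V^p}\lesssim N^{4\theta}\|w_1\|_{V^p}\|w_2\|_{V^p}\|w_3\|_{V^p}.
$$
\end{lem}

\begin{proof}
By Lemma \ref{steps}, it suffices to prove the bound $O(N^{4\theta})$ for step functions with $[w_1]=[w_2]=[w_3]=1$. Let $w_i$ and $w_j$, $i\ne j$, have degree at most $N$. Apply Lemma \ref{atoms} to each value $f_k$ of $w_i=\sum_k\mathbf 1_{I_k}f_k$, obtaining $f_k^\ell$ and $a_{k,\ell}$. Put
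$$
w_i^\ell=\sum_k\mathbf 1_{I_k}f_k^\ell,\qquad a_\ell=\Big(\sum_ka_{k,\ell}^2\Big)^{1/2}.
$$
Then $w_i=\sum_\ell w_i^\ell$ uniformly, $[w_i^\ell]\le a_\ell$ and $\sum_\ell a_\ell^2\le4$. In the same way write $w_j=\sum_{\ell'}w_j^{\ell'}$, with coefficients $a'_{\ell'}$.

If two step functions $w,w'$ have values $g_k,g'_{k'}$, then splitting the time integral shows that $B_\mu(w,w')^2\le\sum_{k,k'}B_\mu(g_k,g'_{k'})^2$. Proposition \ref{bi-est} therefore gives
\begin{align}\label{transfer}
B_\mu(w,w')\lesssim[w][w'],\qquad B_\mu(w,w_i^\ell)\lesssim N\kappa(\ell/\mu)\,a_\ell\,[w],
\end{align}
and likewise for $w_j^{\ell'}$.

Let $\cN_\mu^{\ell,\ell'}$ denote $\cN_\mu(w_1,w_2,w_3)$ with $w_i,w_j$ replaced by $w_i^\ell,w_j^{\ell'}$. In \eqref{var-2} we may use the first bound of \eqref{transfer} for both factors. Alternatively, we may use the second bound for the factor containing $w_i^\ell$, or for the factor containing $w_j^{\ell'}$. Together with \eqref{var-1}, this yields
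\begin{align*}
|\cN_\mu^{\ell,\ell'}|_1&\lesssim N^2a_\ell a'_{\ell'},\\
|\cN_\mu^{\ell,\ell'}|_2&\lesssim\min\{1,\,N\kappa(\ell/\mu),\,N\kappa(\ell'/\mu)\}\,a_\ell a'_{\ell'} .
\end{align*}
As $\theta\le\frac13$, we have $\min\{1,x,y\}^{1-\theta}\le x^\theta y^\theta$ for $x,y>0$. Hence, by \eqref{holder},
\begin{align*}
\sum_{\mu,\ell,\ell'}\|\cN_\mu^{\ell,\ell'}\|_{V^p}
&\lesssim N^{4\theta}\sum_\mu\Big(\sum_\ell\kappa(\ell/\mu)^\theta a_\ell\Big)\Big(\sum_{\ell'}\kappa(\ell'/\mu)^\theta a'_{\ell'}\Big)
\lesssim N^{4\theta}.
\end{align*}
The last step is Cauchy--Schwarz in $\mu$ followed by Young's inequality, since $\kappa^\theta$ is summable over $2^{\mathbb Z}$. So the series converges in $V^p$, and by \eqref{crude} its sum is $\cN(w_1,w_2,w_3)$.
\end{proof}

\subsection{Summation over the angular frequencies}
Expand $\cN(w_1,w_2,w_3)$ into the terms $\cN(H_{N_1}w_1,H_{N_2}w_2,H_{N_3}w_3)$. We treat those with $N_1\ge N_2,N_3$; the other two cases are identical, because Lemma \ref{key} allows any two of the inputs to be the regular ones. Such a term has degree at most $N_1+N_2+N_3+1\le4N_1$, so $H_N$ annihilates it unless $N\le8N_1$. By Lemma \ref{key}, its norm in $V^p$ is at most a constant times
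$$
(N_2N_3)^{4\theta}\prod_{j=1}^3\|H_{N_j}w_j\|_{V^p}.
$$
Since $4\theta<\sigma$, Cauchy--Schwarz gives $\sum_{N}N^{4\theta}\|H_{N}w\|_{V^p}\lesssim\|w\|_{X^\sigma}$. These terms therefore contribute to $N^\sigma\|H_N\cN(w_1,w_2,w_3)\|_{V^p}$ at most a constant times
$$
\|w_2\|_{X^\sigma}\|w_3\|_{X^\sigma}\sum_{N_1\ge N/8}\Big(\frac N{N_1}\Big)^\sigma N_1^\sigma\|H_{N_1}w_1\|_{V^p}.
$$
Taking the $\ell^2$ norm in $N$ and using Young's inequality proves Proposition \ref{main-est}. \qed

\section{Bilinear estimates: Proof of Proposition \ref{bi-est}}\label{sec-bi}

Throughout this section $0<|\xi|\le2\mu$, $\eta=\zeta-\xi$ and $r=|\zeta|$. We split $S(t)f$ and $S(t)g$ into half-waves and fix their signs $\pm_1$ and $\pm_2$. Up to a constant, the spatial Fourier transform of the corresponding product is
\begin{align}\label{product}
\int e^{it\Phi}\,\widehat f(\eta)^\dagger\,\Pi_{\pm_1}(\eta)\beta\Pi_{\pm_2}(\zeta)\,\widehat g(\zeta)\,d\zeta,\qquad\Phi=\pm_1\jp\eta\mp_2\jp\zeta .
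\end{align}

\subsection{Null structure and bipolar coordinates}
Let $M$ be the operator norm of $\Pi_{\pm_1}(\eta)\beta\Pi_{\pm_2}(\zeta)$. Clearly $M\le1$. For a unit vector $n\in\R^4$, the matrix $Q_n=\frac12(I+n_j\alpha^j+n_4\beta)$ is an orthogonal projection, and the anticommutation relations give $Q_nQ_{n'}Q_n=\frac12(1+n\cdot n')Q_n$. Now $\Pi_\pm(\eta)=Q_n$ and $\beta\Pi_\pm(\zeta)\beta=Q_{n'}$, where $n=\pm(\eta,1)/\jp\eta$ and $n'=\pm(-\zeta,1)/\jp\zeta$. Using $2\jp\eta\jp\zeta\le2+|\eta|^2+|\zeta|^2$, we obtain
\begin{align}\label{null}
M^2=\frac{\jp\eta\jp\zeta-\eta\cdot\zeta+1}{2\jp\eta\jp\zeta}\le\frac{|\xi|^2+4}{4\jp\eta\jp\zeta}\lesssim\frac{\mu^2}{\jp\eta\jp\zeta}\qquad\text{if }\pm_1=\pm_2 .
\end{align}

Fix $\xi$, and let $\phi$ be the angle of $\zeta$ around the axis $\R\xi$. In the coordinates $(r,|\eta|,\phi)$, Lebesgue measure is $d\zeta=|\xi|^{-1}r|\eta|\,dr\,d|\eta|\,d\phi$. Since $|\eta|\,d|\eta|=\jp\eta\,d\jp\eta$, replacing $|\eta|$ by $\tau=\Phi$ gives
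\begin{align}\label{bipolar}
d\zeta=d\nu\,d\tau,\qquad d\nu=d\nu_{\tau,\xi}=\frac{r\jp\eta}{|\xi|}\,dr\,d\phi\quad\text{on the surface }\{\Phi=\tau\}.
\end{align}
By Plancherel's theorem in $t$, it suffices to bound $\mu^{-1}\|J\|$, where
$$
J(\tau,\xi)=\int M\,|\widehat f(\eta)|\,|\widehat g(\zeta)|\,d\nu
$$
and $\|\cdot\|$ is the norm of $L^2(\R\times\{|\xi|\le2\mu\})$.

If $\pm_1\ne\pm_2$, then $\jp\eta+\jp\zeta=|\tau|$ and $|\jp\eta-\jp\zeta|\le|\xi|$ on the surface. So $\jp r$ stays in an interval of length $|\xi|$. As $0\le\jp r-r\le1$, it follows that
\begin{align}\label{ellipsoid}
\int\frac{d\nu}{\jp\eta\jp\zeta}\le2\pi,\quad\text{and $r$ stays in an interval of length }3\mu\qquad\text{if }\pm_1\ne\pm_2 .
\end{align}

\subsection{Proof of \eqref{bi-1}}
We first recover Strichartz's classical $L^4$ estimate \cite{stri}, in the form
\begin{align}\label{stri}
\Big\|\int\frac{F(\eta)G(\zeta)}{\jp\eta^{1/2}\jp\zeta^{1/2}}\,d\nu\Big\|_{L^2(\R^{1+3})}\lesssim\|F\|_2\|G\|_2 .
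\end{align}
For opposite signs this follows from Cauchy--Schwarz, \eqref{bipolar} and the first bound in \eqref{ellipsoid}, which holds for every $\xi\ne0$. In general, the left-hand side is a constant times $\|\overline{U}U'\|_{L^2_{t,x}}$, where $U,U'$ are scalar half-waves with signs $\pm_1,\pm_2$. Replacing $U$ by $\overline U$ reverses its sign and reflects $F$, but does not change this norm. So \eqref{stri} holds for equal signs too. Together with \eqref{null}, this proves \eqref{bi-1} when $\pm_1=\pm_2$.

Let $\pm_1\ne\pm_2$, and tile $\R^3$ by the cubes $q=\mu(k+[0,1)^3)$, $k\in\mathbb Z^3$. We claim that $\nu(q)\lesssim\mu^2$ for almost every $\tau$. If $q\subset[-2\mu,2\mu]^3$, this follows from \eqref{ellipsoid}. Otherwise, choose $j$ so that the $j$-th coordinate of the centre of $q$ is largest in modulus. On $q$ we then have $|\zeta_j|\ge2\mu$ and $|\zeta_j|\gtrsim\jp\zeta$, and both $\zeta_j$ and $\eta_j$ keep the sign of that coordinate. Hence $|\partial_{\zeta_j}\Phi|\ge|\zeta_j|/\jp\zeta\gtrsim1$, and the claim follows by Fubini's theorem.

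Let $J_q$ be the part of $J$ with $\zeta\in q$. There $\eta$ lies in the concentric cube $5q$. Cauchy--Schwarz and \eqref{bipolar} give $\|J_q\|\lesssim\mu\|\widehat f\|_{L^2(5q)}\|\widehat g\|_{L^2(q)}$. Summing over $q$ by Cauchy--Schwarz proves \eqref{bi-1}.

\subsection{Proof of \eqref{bi-2}}
Let $g$ satisfy \eqref{atom}, and put $h(r)=1+\mu/r$. By Cauchy--Schwarz,
\begin{align}\label{cs}
J^2\le\int\frac{M^2|\widehat g(\zeta)|^2}{h(r)}\,d\nu\cdot\int h(r)\mathbf 1_E(r)|\widehat f(\eta)|^2\,d\nu .
\end{align}
We claim that the first factor satisfies
\begin{align}\label{first}
\int\frac{M^2|\widehat g(\zeta)|^2}{h(r)}\,d\nu\le\frac1{\ell|\xi|}\iint\mathbf 1_E(r)\frac{M^2\jp\eta}{r+\mu}\,dr\,d\phi\lesssim\frac{\min\{\ell,\mu\}}{\ell|\xi|}.
\end{align}
Indeed, the integrand is bounded because $\jp\eta\le3(r+\mu)$, so the double integral is $O(\ell)$. It is also $O(\mu)$. For opposite signs this follows from \eqref{ellipsoid}, and for equal signs the integrand is $O(\min\{1,\mu^2r^{-2}\})$ by \eqref{null}.

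We insert \eqref{first} into \eqref{cs}, integrate in $(\tau,\xi)$, and change variables to $(\eta,\zeta)$:
$$
\|J\|^2\lesssim\frac{\min\{\ell,\mu\}}\ell\,\|f\|_2^2\,\sup_\eta\int_{|\zeta-\eta|\le2\mu}\frac{h(r)\mathbf 1_E(r)}{|\zeta-\eta|}\,d\zeta .
$$
The sphere $\{|\zeta|=r\}$ meets any ball of radius $\rho$ in a set of area $O(\min\{r,\rho\}^2)$. Summing over dyadic $\rho\le2\mu$, the integral of $|\zeta-\eta|^{-1}$ over the part of this sphere where $|\zeta-\eta|\le2\mu$ is $O(\min\{r,\mu\})$. Moreover $h(r)\min\{r,\mu\}\le2\mu$, and only radii $r\in E$ with $|r-|\eta||\le2\mu$ contribute. The supremum is therefore $O(\mu\min\{\ell,\mu\})$, and
$$
\|J\|^2\lesssim\frac{\mu\min\{\ell,\mu\}^2}{\ell}\|f\|_2^2=\mu^2\kappa(\ell/\mu)^2\|f\|_2^2 .
$$
This proves Proposition \ref{bi-est}, and with it Theorem \ref{gwp}. \qed

\begin{rem}
In \cite{chl,hong2} frequencies are summed by means of a power of the ratio $\mu/\lambda$, where $\lambda$ is the frequency of the inputs. For free waves of opposite signs no such gain is available, whatever the angular regularity, and this is why we use $\ell$ instead.

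To see this, let $\lambda\gg\mu$ and let $\chi$ be the indicator function of $\{\lambda\le\jp\zeta\le\lambda+4\mu\}$. Take $\widehat f=\chi\Pi_+e$ and $\widehat g=\chi\Pi_-e$, where $e$ is a unit vector with $\beta e=e$. Both functions have degree at most $1$, and $\|f\|_2\|g\|_2\approx\lambda^2\mu$. From $\beta\Pi_-(\zeta)=\Pi_+(\zeta)\beta-\jp\zeta^{-1}I$ we get $e^\dagger\Pi_+(\eta)\beta\Pi_-(\zeta)e=\frac12+O(\mu/\lambda)$. Hence \eqref{product} has modulus $\approx\lambda^2\mu$ for $|\xi|\le2\mu$ and $|t|\ll\mu^{-1}$. It follows that $B_\mu(f,g)\gtrsim\|f\|_2\|g\|_2$.
\end{rem}

\end{document}
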